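\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\re}{Re}
\newcommand{\Zt}{\mathscr{Z}}

\title[Lorentzian $CR$ structures with only critical solutions]
{Lorentzian $CR$ structures\\ with only critical solutions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

\subsection*{History and motivation}
After Lewy's example \cite{L57} of an inhomogeneous equation without
solutions, Nirenberg \cite{Nir74} found a smooth complex vector field in
$\mathbb{R}^3$ which, near the origin, annihilates only the constants.
Jacobowitz and Tr\`eves \cite{JT82,JT83} showed that the phenomenon is
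widespread. In particular, local embeddability of a $CR$ hypersurface with
Levi signature $(1,n-1)$ can be destroyed by a perturbation vanishing to
infinite order at a point. Meziani \cite{Me93} treated a class of structures
of higher codimension. The statement for all Lorentzian $CR$ manifolds, of
any codimension, is the main theorem of Hill and Nacinovich
\cite[Theorem 3.3 and Corollary 3.4]{HN}.

The proofs in \cite{Nir74,JT82,HN}, and the recent one of Curry \cite{Cu26}
in dimension three, follow a common plan. One fibers the manifold by circles
or spheres which collapse along a boundary, and integrates a solution over
the fibers. These periods are shown to be holomorphic away from the
perturbation. They vanish, by boundary uniqueness and connectedness, and
Stokes' formula then gives information on the differential of the solution.
Another approach, used for special hypersurfaces in \cite{H91,BH17}, takes as
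input the failure of the Poincar\'e lemma for $\bar\partial_M$.

The proof given here keeps only the last step of the first plan. We write
down the perturbation explicitly and apply Stokes' formula on Euclidean
balls. No fibration, periods, unique continuation or cohomology are needed,
and the argument is the same in every $CR$ dimension and codimension. Besides
Stokes' formula, it quotes only Borel's theorem that every formal power
series is the Taylor series of a smooth function.

Several ingredients are borrowed. Perturbations with disjoint supports, each
detecting one derivative through a positive density, come from
\cite{Nir74,JT82,JT83}. Keeping involutivity by perturbing along a single
antiholomorphic differential is a device used in \cite[\S4]{HN}. Testing one
exponential against another is H\"ormander's method for non solvability
\cite{Ho60}, which was applied to the tangential Cauchy-Riemann complex in
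\cite{AFN81}. The Gaussian factor is that of Baouendi and Tr\`eves
\cite{BT81}. Our contribution is to combine them, with cutoffs depending only
on the complex coordinate in the exceptional direction of the Levi form.

\subsection*{Contents of the paper}
Let $M$ be a smooth $CR$ manifold of type $(n,k)$, not necessarily
embeddable, which is Lorentzian at $p_0$. We construct near $p_0$ a $CR$
structure of the same type, agreeing with the given one to infinite order at
$p_0$, for which every $\mathcal{C}^1$ $CR$ function $u$ defined near $p_0$
satisfies
\begin{equation*}
du(p_0)=0.
\end{equation*}
This is Theorem \ref{thm:main}. It contains \cite[Theorem 3.3]{HN}, whose
conclusion is that $du(p_0)$ is a complex multiple of a fixed real covector.
It also contains \cite[Theorems 4.3 and 5.7]{HN}, which give $du(p_0)=0$ when
$k=1$, or when $M$ has a suitable singular $CR$ map to a minimal $CR$
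manifold. All references to \cite{HN} are to the arXiv version; see also
Remark \ref{rmk}.

In \S\ref{sec:1} we choose coordinates, and in \S\ref{sec:2} we prove the
theorem. In \S\ref{sec:3} we deduce the Baire category theorem for a single
vector field.

\section{$CR$ structures and approximate first integrals}\label{sec:1}

\subsection{Definitions}
Let $M$ be a smooth manifold of dimension $2n+k$, with $n,k\geq1$, and put
$\nu=n+k$. A \emph{$CR$ structure of type $(n,k)$} is a smooth subbundle
$\Zt\subset\mathbb{C}TM$ of rank $n$, with $\Zt\cap\overline{\Zt}=0$, whose
sections are closed under brackets. Its \emph{$CR$ functions} are the
$\mathcal{C}^1$ functions annihilated by these sections. A smooth function or
vector field is \emph{flat} at $p_0$ if its Taylor series there is zero. Two
structures \emph{agree to infinite order} at $p_0$ if they have local frames
whose differences are flat at $p_0$.

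A real covector $\xi\in T^*_{p_0}M$ is \emph{characteristic} if it annihilates
$\Zt_{p_0}$. Its \emph{Levi form} is the Hermitian form on $\Zt_{p_0}$ given,
for sections $X,Y$ of $\Zt$, by
\begin{equation*}
\mathfrak{L}_\xi(X,Y)=i\,\xi([X,\bar Y]).
\end{equation*}
The structure is \emph{Lorentzian} at $p_0$ if some $\mathfrak{L}_\xi$ has one
positive and $n-1$ negative eigenvalues. Structures which agree to infinite
order at $p_0$ have the same Levi forms there.

Throughout, $1\leq a,b\leq n$, $\;1\leq\ell\leq k$ and $1\leq h\leq\nu$.

\subsection{Formal solutions}
The following fact is classical (compare \cite[Lemma 2.5]{HN}). We prove it
with the usual series for the formal Cauchy problem.

\begin{lem}\label{lem:formal}
Let $\Zt$ be a $CR$ structure of type $(n,k)$ and $p_0\in M$. There are
coordinates $x=(z,s)\in\mathbb{C}^n\times\mathbb{R}^k$ centered at $p_0$, and
smooth functions
\begin{equation*}
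w_\ell=s_\ell+i\varphi_\ell(x),\qquad
\varphi_\ell\ \text{real},\quad \varphi_\ell=O(|x|^2),
\end{equation*}
such that, with $Z=(Z_1,\dots,Z_\nu)=(z,w)$, the functions $XZ_h$ are flat at
$0$ for every smooth section $X$ of $\Zt$.
\end{lem}

\begin{proof}
Start with coordinates $(z,s)$ in which $\Zt_{p_0}$ is spanned by the
$\partial/\partial\bar z_a$. Near $0$ there is a frame $X_1,\dots,X_n$ of $\Zt$
with $X_a\bar z_b=\delta_{ab}$. These fields commute, because their brackets
are sections of $\Zt$ which annihilate every $\bar z_b$. For a smooth function
$g$, consider
\begin{equation*}
\hat g=\sum_{\alpha\in\mathbb{N}^n}\frac{(-\bar z)^\alpha}{\alpha!}\,X^\alpha g.
\end{equation*}
The term of index $\alpha$ is $O(|x|^{|\alpha|})$, so $\hat g$ defines a formal
power series at $0$. When $X_a$ is applied the sum telescopes, and
$X_a\hat g=0$. If $g$ is one of $z_1,\dots,z_n,s_1,\dots,s_k$, then
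$X_ag(0)=0$ for all $a$, and hence $\hat g=g+O(|x|^2)$. By Borel's theorem these
$\nu$ series are the Taylor series of smooth functions $Z_1,\dots,Z_\nu$. Take
$Z_a$ and $\re Z_{n+\ell}$ as the new coordinates $z_a$ and $s_\ell$.
\end{proof}

Near $0$ the forms $d\bar z_a$, $dZ_h$ are a coframe. Let $L_a$, $T_h$ be the
dual frame, so that
\begin{equation}\label{eq:frame}
dv=\sum_a(L_av)\,d\bar z_a+\sum_h(T_hv)\,dZ_h
\qquad\text{for }v\in\mathcal{C}^1.
\end{equation}
All the fields $L_a,T_h$ commute, since their brackets annihilate $\bar z$ and
$Z$. The $L_a$ annihilate every holomorphic function of $Z$. The frame of $\Zt$
normalized by $X_a\bar z_b=\delta_{ab}$ in the present coordinates is
$X_a=L_a+\sum_h(X_aZ_h)T_h$. Thus \emph{$L_1,\dots,L_n$ span a $CR$ structure
which agrees with $\Zt$ to infinite order at $0$.}

\subsection{The Levi polynomial}
Write $z=(z_1,z')$, the variable $z'$ being absent when $n=1$.

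\begin{lem}\label{lem:levi}
If $\Zt$ is Lorentzian at $p_0$, the choices in Lemma \ref{lem:formal} can be
made so that, for a holomorphic polynomial $P$,
\begin{equation}\label{eq:levi}
\re P(Z)=-|z_1|^2+|z'|^2+O(|x|^3).
\end{equation}
\end{lem}

\begin{proof}
The characteristic covectors at $0$ are the real combinations of the
$ds_\ell$. After the same real linear change of $s$ and of $w$, we can assume
that $\mathfrak{L}_\xi$ has signature $(1,n-1)$ for $\xi=ds_1(0)=dw_1(0)$. Since
$L_aw_1=0$, $\bar L_b\bar w_1=0$ and $d\varphi_1(0)=0$,
\begin{equation*}
\mathfrak{L}_\xi(L_a,L_b)=i\,L_a\bar L_b(w_1-\bar w_1)(0)
=-2\,\frac{\partial^2\varphi_1}{\partial\bar z_a\partial z_b}(0).
\end{equation*}
Every real quadratic form in $(z,s)$ is the sum of a Hermitian form in $z$ and
the real part of a complex homogeneous quadratic polynomial $Q(z,s)$. Hence,
after a complex linear change of $z$,
\begin{equation*}
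\varphi_1=-|z_1|^2+|z'|^2+\re Q(z,s)+O(|x|^3).
\end{equation*}
As $w=s+O(|x|^2)$, we can take $P(z,w)=-iw_1-Q(z,w)$.
\end{proof}

\section{Lorentzian systems with only critical solutions at $p_0$}\label{sec:2}

Assume that $\Zt$ is Lorentzian at $p_0$, and keep the notation of
\S\ref{sec:1}, with \eqref{eq:levi} in force. The signature will be used as
follows. For large $\lambda$, the function $e^{-\lambda P}$ decays in $z'$ and
grows in $z_1$. A cutoff in $z_1$ removes the growth and is annihilated by
$L_2,\dots,L_n$; this gives the perturbation. The function $e^{\lambda P}$ decays
in $z_1$ and grows in $z'$. Restriction to $z'=0$ removes the growth; this gives
the test function. A Gaussian makes both decay in $s$.

\subsection{The perturbation}
For $j\geq2$ set
\begin{equation*}
r_j=4^{-j},\quad\lambda_j=32^{\,j},\qquad\text{so that}\qquad
\lambda_jr_j^2=2^{j},\quad\lambda_jr_j^3=2^{-j}.
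\end{equation*}
The discs $\Delta_j=\{\tau\in\mathbb{C}\mid|\tau-r_j|\leq r_j/2\}$ are pairwise
disjoint. The functions
\begin{equation*}
f_j=P(Z)+2r_jz_1-r_j^2,\qquad q=w_1^2+\dots+w_k^2
\end{equation*}
are holomorphic polynomials in $Z$, and
\begin{equation}\label{eq:phases}
\re f_j=-|z_1-r_j|^2+|z'|^2+O(|x|^3),\qquad q=|s|^2+O(|x|^3),
\end{equation}
with remainders independent of $j$. Fix a smooth $\chi:\mathbb{R}\to[0,1]$,
equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$, and put
\begin{equation*}
\chi_j=\chi(\lambda_j|z_1-r_j|^2),\qquad
\psi_j=e^{-j^2}\chi_j\,e^{-\lambda_j(f_j+q)}.
\end{equation*}
Since $\lambda_j^{-1/2}\leq r_j/2$, both are supported in $\{z_1\in\Delta_j\}$.
Let $h(j)\in\{1,\dots,\nu\}$ be congruent to $j$ modulo $\nu$, and define
\begin{equation}\label{eq:pert}
L_1'=L_1+\sum_{j\geq2}\psi_j\,T_{h(j)}.
\end{equation}

\begin{lem}\label{lem:structure}
On a small ball $U$ centered at $0$, the series \eqref{eq:pert} converges with
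all its derivatives, and $L_1',L_2,\dots,L_n$ span a $CR$ structure $\Zt'$ of
type $(n,k)$ which agrees with $\Zt$ to infinite order at $0$.
\end{lem}

\begin{proof}
The two remainders in \eqref{eq:phases} are together at most
$C(|z_1|^3+|z'|^3+|s|^3)$ in modulus. If the radius of $U$ is less than $1/C$, it
follows that
\begin{equation*}
\re(f_j+q)\geq-|z_1-r_j|^2-C|z_1|^3\qquad\text{on $U$, for all $j$.}
\end{equation*}
On the support of $\chi_j$ we have $\lambda_j|z_1-r_j|^2\leq1$ and
$\lambda_j|z_1|^3\leq8\lambda_jr_j^3\leq2$, so that
$|e^{-\lambda_j(f_j+q)}|\leq e^{1+2C}$ there. Each differentiation of $\psi_j$
costs at most a factor $O(\lambda_j)$. Therefore
\begin{equation*}
\|\psi_j\|_{\mathcal{C}^N(U)}\leq C_N\,32^{\,Nj}e^{-j^2}
\qquad\text{for every }N,
\end{equation*}
and the series converges in every $\mathcal{C}^N(U)$. Each term vanishes near
$0$, so the sum is flat at $0$. After shrinking $U$, the fields
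$L_1',L_2,\dots,L_n$ and their conjugates are thus linearly independent.

For $a\geq2$ the field $L_a$ annihilates $Z$ and $\bar z_1$, hence also $\psi_j$.
Consequently $[L_a,L_1']=\sum_j(L_a\psi_j)T_{h(j)}=0$, and $\Zt'$ is involutive.
\end{proof}

\subsection{The solutions of the perturbed system}

\begin{lem}\label{lem:test}
If $u$ is of class $\mathcal{C}^1$ near $0$ and $L_1'u=0$, then $T_hu(0)=0$ for
$h=1,\dots,\nu$.
\end{lem}

\begin{proof}
We work on the slice $S=\{z'=0\}$, with coordinates $(z_1,s)$ and Euclidean
volume form $dV$. Let $\omega=dz_1\wedge dw_1\wedge\dots\wedge dw_k$. On $S$ we
have $d\bar z_1\wedge\omega=J\,dV$, with $J$ smooth and $J(0)=2i$. Since $dz'$ and
$d\bar z'$ pull back to zero, \eqref{eq:frame} gives
\begin{equation}\label{eq:slice}
d(v\,\omega)=(L_1v)\,J\,dV\qquad\text{on $S$, for }v\in\mathcal{C}^1.
\end{equation}

Fix $h$, and let $j\to\infty$ through the integers with $h(j)=h$. For large $j$
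the ball
\begin{equation*}
B_j=\{x\in S\mid|z_1-r_j|^2+|s|^2\leq r_j^2/4\}
\end{equation*}
lies in the domain of $u$. On $B_j$ we have $z_1\in\Delta_j$, so the equation
for $u$ reads $L_1u=-\psi_jT_hu$. Apply Stokes' formula and \eqref{eq:slice} to
$v=u\,e^{\lambda_j(f_j-q)}$. The exponential is annihilated by $L_1$, and $f_j$
cancels from its product with $\psi_j$. We obtain
\begin{equation}\label{eq:stokes}
\int_{B_j}\chi_j\,e^{-2\lambda_jq}\,(T_hu)\,J\,dV
=-e^{j^2}\int_{\partial B_j}u\,e^{\lambda_j(f_j-q)}\,\omega.
\end{equation}
On $B_j$ we have $|x|\leq2r_j$, so $\lambda_j|x|^3\leq8\cdot2^{-j}\to0$. By
\eqref{eq:phases}, uniformly,
\begin{alignat*}{2}
e^{-2\lambda_jq}&=e^{-2\lambda_j|s|^2}(1+o(1))&\qquad&\text{on }B_j,\\
|e^{\lambda_j(f_j-q)}|&=e^{-2^j/4}(1+o(1))&&\text{on }\partial B_j.
\end{alignat*}
As $T_hu$ is continuous and the $B_j$ shrink to $0$, \eqref{eq:stokes} becomes
\begin{equation*}
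c_j\big(2i\,T_hu(0)+o(1)\big)=O\big(e^{j^2-2^j/4}\big),\qquad
c_j=\int_{B_j}\chi_j\,e^{-2\lambda_j|s|^2}dV.
\end{equation*}
The last integrand is nonnegative, and is at least $e^{-1}$ on the concentric
ball of radius $(2\lambda_j)^{-1/2}$, which is contained in $B_j$. Hence
$c_j^{-1}=O(32^{\,j(k+2)/2})$. Thus $c_j^{-1}e^{j^2-2^j/4}\to0$, and
$T_hu(0)=0$.
\end{proof}

The two lemmas give the main result.

\begin{thm}\label{thm:main}
Let $\Zt$ be a $CR$ structure of type $(n,k)$ on $M$, with $n,k\geq1$, which is
Lorentzian at $p_0$. On a neighborhood of $p_0$ there is a $CR$ structure $\Zt'$
of type $(n,k)$, agreeing with $\Zt$ to infinite order at $p_0$, such that
$du(p_0)=0$ for every $\mathcal{C}^1$ function $u$ which is $CR$ for $\Zt'$ on
some neighborhood of $p_0$.
\end{thm}

\begin{proof}
Take $\Zt'$ from Lemma \ref{lem:structure}. Since $L_1'=L_1$ at $0$, the
equations for $u$ give $L_au(0)=0$ for all $a$. Lemma \ref{lem:test} gives
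$T_hu(0)=0$ for all $h$. By \eqref{eq:frame}, $du(0)=0$.
\end{proof}

\begin{cor}
The structure $\Zt'$ is Lorentzian at $p_0$, and no neighborhood of $p_0$ has a
$CR$ immersion of class $\mathcal{C}^1$ into a complex manifold. In particular,
$\Zt'$ is neither locally $CR$-embeddable nor completely integrable in the class
$\mathcal{C}^1$ at $p_0$.
\end{cor}

\begin{proof}
The Levi forms at $p_0$ have not changed. In holomorphic coordinates the
components of a $CR$ map are $CR$ functions, so its differential vanishes
at~$p_0$.
\end{proof}

\begin{rmk}\label{rmk}
The perturbation in \S3 of the arXiv version of \cite{HN} cannot take the place
of \eqref{eq:pert}. In the notation used there, it is defined by the forms
$dz_\nu$ and $dz_h+\bar\partial\big(\bar z_n\hat\psi_h(z_\nu)\big)$, $h<\nu$. Modulo
$dz_\nu$, the latter are the differentials of the smooth functions
$z_h+\bar z_n\hat\psi_h(z_\nu)$. So that structure, as printed, is locally
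embeddable. We have not compared the journal version. The statement of
\cite[Theorem 3.3]{HN} is in any case correct, by Theorem \ref{thm:main}.
\end{rmk}

\section{The case of a single equation}\label{sec:3}

Let now $M$ be a second countable smooth manifold of dimension $m\geq3$, and
$\mathfrak{X}^{\mathbb{C}}(M)$ the Fr\'echet space of its smooth complex vector
fields. The case $n=1$ of Theorem \ref{thm:main} also yields the category
statement of \cite[Theorem 1.1]{HN}. The passage from density to category is
the one in \cite{JT83,HN}.

\begin{lem}\label{lem:dense}
For $p\in M$, let $\mathfrak{D}_p$ be the set of $L\in\mathfrak{X}^{\mathbb{C}}(M)$
such that $du(p)=0$ for all $\mathcal{C}^1$ solutions of $Lu=0$ near $p$. Then
$\mathfrak{D}_p$ is dense.
\end{lem}

\begin{proof}
Since $m\geq3$, an arbitrarily small change of the $1$-jet at $p$ of a given $L$
makes $L,\bar L,[L,\bar L]$ linearly independent at $p$. Then $L$ spans, near $p$,
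a $CR$ structure of type $(1,m-2)$ which is Lorentzian at $p$. Theorem
\ref{thm:main} provides a local field $R$, flat at $p$, such that all
$\mathcal{C}^1$ solutions of $(L+R)u=0$ near $p$ are critical at $p$. Take
coordinates $x$ centered at $p$, and $\rho\in\mathcal{C}_0^\infty(\mathbb{R}^m)$
equal to $1$ near $0$. For small $\delta>0$ the field $L+\rho(x/\delta)R$ belongs to
$\mathfrak{D}_p$. It tends to $L$ as $\delta\to0$, because $R$ is flat at $p$.
\end{proof}

\begin{thm}
The fields $L$ for which $Lu=0$ has, on some open set and for some $\epsilon>0$, a
$\mathcal{C}^{1+\epsilon}$ solution with $du\not\equiv0$ form a set of first
category in $\mathfrak{X}^{\mathbb{C}}(M)$.
\end{thm}

\begin{proof}
Fix a countable basis of $M$ consisting of coordinate balls $V$, each
relatively compact in its chart, and let $p_V$ be the center of $V$. For an
integer $N\geq2$, let $\mathfrak{E}_{V,N}$ be the set of $L$ which annihilate on $V$
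some $u$ with
\begin{equation*}
\|u\|_{\mathcal{C}^{1+1/N}(\bar V)}\leq N,\qquad|du(p_V)|\geq1/N.
\end{equation*}
This set is closed, by the Arzel\`a-Ascoli theorem. It does not meet
$\mathfrak{D}_{p_V}$, so it is nowhere dense by Lemma \ref{lem:dense}. A field as
in the statement belongs to $\mathfrak{E}_{V,N}$ when $\bar V\subset\{du\neq0\}$ and
$N$ is large.
\end{proof}

\end{document}
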